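\documentclass[12pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{Corollary}[theorem]{Corollary}
\newtheorem{Lemma}[theorem]{Lemma}
\newtheorem{Proposition}[theorem]{Proposition}
\newtheorem{Definition}[theorem]{Definition}
\newtheorem{Notation}[theorem]{Notation}
\newtheorem{Remark}[theorem]{Remark}
\newtheorem{Question}[theorem]{Question}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\hz}{\mathrm{HZ}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\amin}{\mathcal{A}_{\min}}
\newcommand{\cE}{\mathcal{E}}

\begin{document}

\title{Potential wells and the volume--capacity inequality\\ for fiberwise convex domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We show that Viterbo's volume--capacity inequality does not extend to fiberwise convex domains, whatever constant one allows. For every $n\geq 56$ there are Riemannian metrics $g$ on $\R^n$ for which the domain $\{|p|_g^2+|x|^2\leq 1\}$ has arbitrarily small volume, while its Hofer--Zehnder capacity and the actions of all closed characteristics on its boundary are at least one. The proof combines a collapsing torus bundle over a modular curve, which has no fast periodic orbits, with a join construction that removes its topology.
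\end{abstract}

\section{Introduction}
Gromov's non-squeezing theorem shows that a symplectic domain has a two-dimensional size in addition to its volume. Capacities measure this size. A normalized symplectic capacity attaches to each $2n$-dimensional symplectic manifold a number $c(\Omega,\omega)\in[0,\infty]$, subject to three rules:
\begin{enumerate}
\item \textit{(Monotonicity)} $c$ does not decrease under symplectic embeddings,
\item \textit{(Conformality)} $c(\Omega,\lambda\omega)=\lambda\, c(\Omega,\omega)$ for $\lambda>0$,
\item \textit{(Normalization)} the unit ball and the cylinder $B^2(1)\times\R^{2n-2}$ have capacity $\pi$.
\end{enumerate}
It is a basic problem to decide for which domains $\Omega\subset\R^{2n}$ the volume controls the capacities, in the sense that
\begin{equation}\label{e:viterbo}
c(\Omega)\leq C_n\,\bigl(n!\,\vol(\Omega)\bigr)^{1/n}.
\end{equation}
Viterbo \cite{V00} proved \eqref{e:viterbo} for convex domains and conjectured that $C_n=1$. Artstein-Avidan, Milman and Ostrover \cite{AMO08} found a constant independent of $n$, and Haim-Kislev and Ostrover \cite{HO24} recently showed that it cannot be $1$. For star-shaped domains there is no constant at all. Indeed, the least action of a closed characteristic is unbounded on star-shaped domains of volume one, by work of Abbondandolo, Bramham, Hryniewicz and Salom\~ao \cite{ABHS18a} for $n=2$ and of Sa\u{g}lam \cite{S21} for larger $n$. See also \cite{GHS26} for integrable examples.

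The energy levels of classical mechanics form another class. A domain in $T^*\R^n$ is \emph{fiberwise convex} if its intersection with each cotangent fiber is convex. This weaker kind of convexity is enough for several volume bounds. Viterbo \cite{V00} bounded the length of the shortest periodic billiard trajectory in an arbitrary Euclidean domain by its volume. Over closed manifolds there are the inequalities of Gromov \cite{G83} and Croke \cite{C88}, which \'Alvarez Paiva, Balacheff and Tzanev \cite{ABT16} extended from Riemannian metrics to fiberwise convex, or optical, hypersurfaces. Moreover, the star-shaped examples of large ratio analyzed in \cite{ABHS18b} have orbits of very negative Conley--Zehnder index, and strict fiberwise convexity rules such orbits out \cite{D76}. This leads to the following form of Viterbo's problem.

\begin{Question}\label{q:main}
Is the least action of a closed characteristic on the boundary of a compact fiberwise convex domain $\Omega\subset T^*\R^n$ at most $C_n\vol(\Omega)^{1/n}$? Does the Hofer--Zehnder capacity satisfy \eqref{e:viterbo} on these domains? Is this true at least for a mechanical system in a potential well that is a ball?
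\end{Question}

\noindent
We answer all three parts in the negative. Let us fix the notation. The Gromov width $c_G(\Omega)$ is the supremum of $\pi r^2$ over the balls $B^{2n}(r)$ that embed symplectically into $\Omega$. The Hofer--Zehnder capacity \cite[Ch.\ 3]{HZ94} is
\[
c_{\hz}(\Omega):=\sup\{\max H\mid H:\Omega\to[0,\infty)\text{ is smooth and admissible}\},
\]
where $H$ is called admissible if
\begin{itemize}
\item[(1)] it vanishes on a non-empty open set,
\item[(2)] it equals $\max H$ outside a compact subset of the interior of $\Omega$,
\item[(3)] its flow has no non-constant periodic orbit of period at most $1$.
\end{itemize}
For a Riemannian metric $g$ on $\R^n$ we consider the oscillator with mass tensor $g$ and its sublevel set
\[
\Omega_g:=\{(x,p)\in T^*\R^n\mid |p|_g^2+|x|^2\leq 1\}.
\]
The fibers of $\Omega_g$ are ellipsoids, and the Euclidean metric gives the round ball. For small $\varepsilon>0$ the Liouville vector field $\varepsilon x\partial_x+(1-\varepsilon)p\partial_p$ is transverse to $\partial\Omega_g$, so this hypersurface is always a standard contact sphere. Seifert \cite{S48} began the study of its closed characteristics. We write $\amin(\Omega_g)$ for the least of their actions $\oint p\,\dd x$.

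\begin{theorem}\label{thm}
Let $n\geq 56$. For every $\varepsilon>0$ there is a smooth Riemannian metric $g$ on $\R^n$ such that
\[
\amin(\Omega_g)\geq 1,\qquad c_{\hz}(\Omega_g)\geq 1\qquad\text{and}\qquad \vol(\Omega_g)\leq\varepsilon.
\]
\end{theorem}

\noindent
On convex domains of a given dimension all normalized capacities agree up to a bounded factor \cite{V00}. Since $c_G$ satisfies \eqref{e:viterbo} with $C_n=1$ on every domain, this statement does not extend either.

\begin{Corollary}
Let $n\geq 56$. Among the fiberwise convex domains $\Omega_g\subset T^*\R^n$,
\begin{enumerate}
\item inequality \eqref{e:viterbo} for $c_\hz$ holds with no constant $C_n$,
\item the ratios $c_\hz/c_G$ and $\amin/c_G$ are unbounded.
\end{enumerate}
\end{Corollary}

\begin{Remark}
The closed characteristics on $\partial\Omega_g$ are the closed geodesics and the brake orbits of the Jacobi metric $(1-|x|^2)g$ on the unit ball. Their actions are their lengths, and $\vol(\Omega_g)$ is a fixed multiple of the Jacobi volume. So the volume of a potential well does not bound the length of its shortest periodic motion.
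\end{Remark}

\begin{Remark}
The number $56$ comes from general position arguments and is not optimized. We do not decide what happens for $2\leq n\leq 55$.
\end{Remark}

\noindent
\textbf{Outline:} We construct a ball $N$, a potential $W$ on it, and a family of metrics $G_s$. In Section \ref{s:lower} we bound the capacity and the least action from below by negative powers of $s$. In Section \ref{s:upper} we show that the volume decays exponentially in $s$, which proves Theorem \ref{thm}. The metrics shrink the orbits of local torus actions, as in the work of Cheeger \cite{Ch73} and Cheeger--Gromov \cite{CG86}. Their fiber part is that of the semi-flat metrics of \cite{GSVY90}. The estimates for periods and actions are proved in Appendices \ref{a:periods} and \ref{a:actions}. The ball is constructed in Appendix \ref{a:ball}, in the spirit of the constructions of contractible complexes with fixed point free group actions, see \cite{O75}.

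\section{Lower bound: a potential well without fast orbits}\label{s:lower}
Shrinking the fibers of a circle bundle lowers the volume, but it leaves a short closed geodesic wherever the length of the fiber is critical. For a torus bundle with enough monodromy this can be avoided. We proceed as follows.
\begin{enumerate}
\item We define collapsing metrics on a torus bundle over a modular curve. A particle moving fast along a fiber always feels a force in the direction of the base (Lemma \ref{l:metrics}).
\item We confine the motion by a potential that cannot cancel this force. Then there are no fast periodic orbits (Proposition \ref{p:periods}), and the well can be chosen to be a ball (Proposition \ref{p:ball}).
\item A function of the energy is admissible and gives the lower bound (Corollary \ref{c:lower}).
\end{enumerate}

\noindent
\textbf{Intro: Mechanical systems}\\
Only the shape of the well matters for Theorem \ref{thm}, not the particular potential.

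\begin{Lemma}\label{l:jacobi}
Let $(N,G)$ be a Riemannian manifold diffeomorphic to the closed $n$-ball. Let $W:N\to\R$ be smooth, with $W<1$ in the interior, and with $W=1$ and $\dd W\neq0$ on $\partial N$. Then $\{\frac12|p|_G^2+W\leq1\}\subset T^*N$ is symplectomorphic, by a cotangent lift, to some $\Omega_g$.
\end{Lemma}
\begin{proof}
Identify $N$ with the closed unit ball. The function $\rho=2(1-W)/(1-|x|^2)$ is smooth and positive up to the boundary. Let $g$ be any extension of $\rho G$ to $\R^n$. Then $|p|_G^2\leq 2(1-W)$ is equivalent to $|p|_g^2\leq 1-|x|^2$.
\end{proof}

\noindent
Replacing $g$ by $\lambda^2g$ multiplies $\amin$ and $c_\hz$ by $\lambda$, and the volume by $\lambda^n$. It therefore suffices to make $\amin^n/\vol$ and $c_\hz^n/\vol$ large at the same time.

\medskip
\noindent
\textbf{Step 1: Collapsing a torus bundle over a modular curve}\\
Let $\theta=(\theta_1,\theta_2)$ be the coordinates on $T^2=\R^2/\Z^2$ and let $\mu=(\mu_1,\mu_2)$ be the conjugate momenta. To a point $\tau=u+iy$ of the upper half plane $\HH$ we attach the quadratic form
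\[
Q_\tau(\mu):=y\,\mu_1^2+y^{-1}\nu^2,\qquad \nu:=\mu_2-u\mu_1 .
\]
The group $\mathrm{SL}_2(\Z)$ acts on $\HH\times T^2$, linearly on $T^2$ and by
$\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\tau=\frac{a\tau-b}{-c\tau+d}$ on $\HH$. This action preserves $Q$. The principal congruence subgroup $\Gamma=\Gamma(4)$ acts freely on $\HH$, and $B:=\HH/\Gamma$ is a sphere with six punctures. We obtain a flat torus bundle
\[
M_0:=(\HH\times T^2)/\Gamma\longrightarrow B .
\]
It has six disjoint ends with compact complement. Using an element of $\mathrm{SL}_2(\Z)$, we identify each of them with
\[
\bigl(\{y>2\}\times T^2\bigr)\big/\bigl((u,\theta_1,\theta_2)\sim(u+4,\theta_1-4\theta_2,\theta_2)\bigr).
\]
Define $r\in(0,\infty)$ on the ends by
\[
y=2+(2\pi r)^{-2},
\]
and put $r=\infty$ elsewhere. In the coordinate $z=re^{2\pi i\theta_1}$, an end is the complement of the zero section in a Hermitian line bundle over the 2-torus with coordinates $(u,\theta_2)$. Adding the six zero sections gives a closed real analytic 4-manifold $M$.

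We fix the following data:
\begin{itemize}
\item a metric on $B$ that equals $\dd r^2+\dd u^2$ on $\{r\leq2\}$,
\item a smooth function $\tilde y(r)$ that equals a constant $y_0$ for $r\leq1$, has $\tilde y'<0$ for $r>1$, and equals $y$ for $r\geq2$,
\item a smooth non-decreasing function $\chi(r)$ with $\chi=0$ for $r\leq1$ and $\chi=1$ for $r\geq2$.
\end{itemize}
The local product structure splits a covector on $M_0$ as $(p_B,\mu)$. For $\sigma\geq0$ we define a metric $g_\sigma$ through its dual norm
\[
|p|^2_\sigma:=|p_B|^2+q_\sigma(\mu).
\]
Here $q_\sigma:=e^\sigma Q$ on $\{r\geq2\}$, and on the ends
\[
q_\sigma(\mu):=\alpha_\sigma\mu_1^2+\beta_\sigma\nu^2,\qquad
\alpha_\sigma:=y+(e^\sigma-1)\tilde y,\qquad \beta_\sigma:=e^{\sigma\chi}/\tilde y .
\]
The two formulas agree where both apply. On $\{r\leq1\}$ we have
\begin{equation}\label{e:cap}
|p|_\sigma^2=|p_z|^2+p_u^2+y_0^{-1}\nu^2+\bigl(2+(e^\sigma-1)y_0\bigr)\mu_1^2,
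\end{equation}
where $p_z$ is the Euclidean momentum conjugate to $z$ and $\mu_1=2\pi\,\mathrm{Im}(\bar zp_z)$. Hence $g_\sigma$ extends to a smooth metric on $M$.

In the next lemma we trivialize the bundle locally, fix $\mu$, and regard $q_\sigma(\mu)$ as a function of $\sigma$ and of the base point $b\in B$.

\begin{Lemma}\label{l:metrics}
The metrics $g_\sigma$ have the following properties, with constants $C$ independent of $\sigma$ and $\mu$.
\begin{enumerate}
\item[(a)] If $\mu\neq0$ and $b$ is a critical point of $q_\sigma(\mu)$, then $r(b)\leq1$ and $\mu_1=0$.
\item[(b)] We have $0\leq\partial_\sigma q_\sigma\leq Cq_\sigma$. On a compact coordinate disc in $B$ we have $|\partial_\sigma^j\partial_b^kq_\sigma|\leq C(1+\sigma)^kq_\sigma$ for $j+k\leq2$.
\item[(c)] $\vol(M,g_\sigma)\leq Ce^{-\sigma/2}$.
\end{enumerate}
\end{Lemma}
\begin{proof}
(a) On an end, $\partial_uq_\sigma=-2\beta_\sigma\mu_1\nu$, so at a critical point exactly one of $\mu_1,\nu$ vanishes. If $\nu=0$, then $\partial_rq_\sigma=\alpha_\sigma'\mu_1^2<0$. If $\mu_1=0$, then $\partial_rq_\sigma=\beta'_\sigma\nu^2$, which is positive for $r>1$. Outside the ends we lift to $\HH$ and argue in the same way. There $\partial_yQ$ equals $\mu_1^2$ if $\nu=0$, and $-\nu^2/y^2$ if $\mu_1=0$.

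(b) On $\{r\geq2\}$ this follows from compactness. On the ends, $y$ and $\tilde y$ exceed $2$. Thus $\alpha_\sigma\geq2e^\sigma$ and $\beta_\sigma\leq\alpha_\sigma$. The first claim follows from $\partial_\sigma\alpha_\sigma=e^\sigma\tilde y$ and $\partial_\sigma\beta_\sigma=\chi\beta_\sigma$. On compact sets, $\partial_\sigma^j\partial_r^k$ multiplies $\alpha_\sigma$ and $\beta_\sigma$ by factors of size at most $C(1+\sigma)^k$. The derivatives in $u$ produce the terms $\beta_\sigma\mu_1\nu$ and $\beta_\sigma\mu_1^2$, and both are bounded by $q_\sigma$.

(c) The ratio of the volume forms of $g_\sigma$ and $g_0$ is $e^{-\sigma}$ outside the ends. On the ends it is at most $(y/\alpha_\sigma)^{1/2}\leq Ce^{-\sigma/2}(1+1/r)$. The function $1/r$ is integrable on $(M,g_0)$, because $\{r=0\}$ has codimension two.
\end{proof}

\noindent
\textbf{Intermezzo: A building block in Euclidean space}\\
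We need a copy of a large part of $M$ inside a contractible space. Choose a small closed round disc $\Delta$ in one of the six zero sections. Let $M_1\subset M$ be the union of $\{r\geq\frac14\}$ and of the discs $\{r\leq\frac14\}$ in the fibers of the line bundle over $\Delta$.

\begin{Lemma}\label{l:embedding}
For some open neighborhood $M'$ of $M_1$, the product $V:=M'\times\{w\in\R^4\mid|w|<2\}$ has a real analytic open embedding into $\R^8$.
\end{Lemma}
\begin{proof}
Let $M^\circ$ be the union of $M_0$ and an open disc around $\Delta$ in the zero section. Up to homotopy, $M^\circ$ is obtained from $M_0$ by attaching a 2-cell along the $\theta_1$-circle $\gamma$. In particular it has the homotopy type of a 3-complex.

The bundle $TM_0$ is pulled back from an oriented bundle over $B$, so $M_0$ is spin. Since $\Gamma$ acts trivially on $(\Z/2)^2$, there is a homomorphism $\pi_1(M_0)=\Z^2\rtimes\Gamma\to\Z/2$ that is non-zero on $\gamma$. Both spin structures along $\gamma$ are therefore induced from $M_0$, and one of them extends over the 2-cell. Thus $M^\circ$ is spin.

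By the theorems of Whitney and Morrey \cite{Mo58}, $M$ embeds analytically into $\R^8$. Over $M^\circ$ the normal bundle is a spin bundle of rank four over a 3-complex, hence trivial. Approximate a trivialization by an analytic one on a relatively compact neighborhood $M'$ of $M_1$, and take a thin tubular neighborhood.
\end{proof}

\noindent
We regard $V$ as a subset of $\R^8$ and define the \emph{block}
\[
E:=(V\times\R)\cup\bigl(\R^8\times(-\infty,0)\bigr)\subset\R^9,
\]
with last coordinate $t$. Fix a smooth function $\kappa:\R\to[0,1]$ with $\kappa=0$ for $t\leq2$ and $\kappa=1$ for $t\geq3$. For $s\geq0$ put
\[
h_s:=g_{s\kappa(t)}+|\dd w|^2+\dd t^2\qquad\text{on }E\cap\{t\geq1\}.
\]
We extend $h_s$ to a metric on $E$ that does not depend on $s$ on $\{t\leq2\}$. Finally, for $l\geq20$ and $n=36+l$ we set
\[
\cE:=E^4\times\R^l\subset\R^n,\qquad G_s:=h_s\oplus h_s\oplus h_s\oplus h_s\oplus g_{\mathrm{eucl}} .
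\]
The functions $t$ and $r$ on the $i$-th block are denoted by $t_i$ and $r_i$.

\medskip
\noindent
\textbf{Step 2: Adapted potentials}

\begin{Definition}\label{d:adapted}
A smooth function $W\geq0$ on a product of blocks and a Euclidean space is \emph{adapted} if the following holds on $\{t_i>1\}$ for each $i$.
\begin{itemize}
\item[(A1)] Where $r_i>\frac12$, the function $W$ does not depend on the $M$-coordinate of the $i$-th block.
\item[(A2)] Where $r_i<1$, we have $\partial_{\theta_1}W=0$ and $r\partial_rW\leq0$ in the $i$-th block.
\end{itemize}
A \emph{well} is a pair $(W,N)$, where $W:\cE\to\R$ is adapted and $N$ is a compact component of $\{W\leq1\}$, such that $\min_NW=0$ and $\dd W\neq0$ on $N\cap\{W=1\}$.
\end{Definition}

\noindent
Given a well, we study the mechanical Hamiltonians
\[
H_s(x,p):=\tfrac12|p|_{G_s}^2+W(x)\qquad\text{on}\qquad\Omega_s:=\{H_s\leq1\}\subset T^*N .
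\]

\begin{Notation}
The letters $c$ and $C$ denote positive constants that may depend on the well and may change from line to line. They never depend on $s$, and we assume $s\geq1$ in all estimates.
\end{Notation}

\begin{Proposition}\label{p:periods}
For every well, the non-constant periodic orbits of $H_s$ in $\Omega_s$ have period at least $c\,s^{-2}$.
\end{Proposition}

\noindent
The mechanism is as follows. A short orbit has no time to travel around a loop in $B$, so its torus momenta are conserved. The remaining variables move slowly, so they can only close up by staying at rest. By (A1) and Lemma \ref{l:metrics}(a), they cannot stay at rest while the torus variables move fast. Near the zero sections, (A2) says that the potential pushes in the same direction as the centrifugal force. Appendix \ref{a:periods} contains the proof, and Appendix \ref{a:actions} converts the result into a bound for the actions.

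\begin{Proposition}\label{p:actions}
For every well, the closed characteristics on $\partial\Omega_s$ have action at least $c\,s^{-3}$.
\end{Proposition}

\noindent
By (A1), a well that meets the collapsed part of a block where $r_i>\frac12$ contains a whole copy of $\{r>\frac12\}\subset M$. Nevertheless there are wells with trivial topology that are collapsed at every point. This is proved in Appendix \ref{a:ball}.

\begin{Proposition}\label{p:ball}
For every $l\geq20$ there is a well $(W,N)$ such that $N$ is diffeomorphic to the closed $n$-ball and
\[
N\subset\{t_1>3\}\cup\dots\cup\{t_4>3\}.
\]
\end{Proposition}

\noindent
\textbf{Step 3: From periods to the capacity}

\begin{Corollary}\label{c:lower}
For every well, $c_\hz(\Omega_s)\geq c\,s^{-2}$.
\end{Corollary}
\begin{proof}
Let $T_s=c\,s^{-2}$ be the bound from Proposition \ref{p:periods}. Choose a smooth function $f:[0,1]\to\R$ that equals $0$ near $0$, equals $T_s/2$ near $1$, and satisfies $0\leq f'<T_s$. Since $\min H_s=0$, the function $f\circ H_s$ satisfies conditions (1) and (2). Each of its non-constant periodic orbits is an orbit of $H_s$ with the period divided by $f'(H_s)$. Its period therefore exceeds $1$, and $f\circ H_s$ is admissible.
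\end{proof}

\section{Upper bound: volume of the sublevel set}\label{s:upper}
From now on $(W,N)$ is the well of Proposition \ref{p:ball}.

\begin{Proposition}\label{p:volume}
We have $\vol(\Omega_s)\leq Ce^{-s/2}$.
\end{Proposition}
\begin{proof}
The fibers of $\Omega_s$ are $G_s$-balls of radius at most $\sqrt2$, so $\vol(\Omega_s)\leq C\vol(N,G_s)$. It suffices to estimate the volume of $N\cap\{t_i>3\}$ for each $i$. This set lies in a product of five fixed sets. The $i$-th one is a subset of $V\times(3,\infty)$ on which $t$ is bounded, and the other four are compact. By Lemma \ref{l:metrics}(c), the $i$-th factor has volume at most $Ce^{-s/2}$. Since $q_\sigma\geq q_0$, we have $h_s\leq h_0$, so the other factors have bounded volume.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm}]
Take $l=n-36$. By Proposition \ref{p:actions}, Corollary \ref{c:lower} and Proposition \ref{p:volume},
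\[
\frac{\min\{\amin(\Omega_s),\,c_\hz(\Omega_s)\}^n}{\vol(\Omega_s)}\geq c\,s^{-3n}e^{s/2}\longrightarrow\infty\qquad\text{as }s\to\infty .
\]
Lemma \ref{l:jacobi} identifies $\Omega_s$ with a domain $\Omega_g$. Rescaling $g$ so that the numerator equals $1$ gives the theorem.
\end{proof}

\section{Further directions}
The dynamical part of the proof takes place in the 4-manifold $M$. All other dimensions are spent on topology. The monodromy of the torus bundle is what rules out fast orbits, and we use a join of several blocks to kill the fundamental group that carries it. For $n=1$, on the other hand, the least action equals the area.

\begin{Question}
What is the smallest $n$ for which $\amin(\Omega_g)^n/\vol(\Omega_g)$ is unbounded?
\end{Question}

\noindent
The tori that we collapse have dimension two, and Lemma \ref{l:metrics}(a) has no analogue for a circle bundle over a closed base. A magnetic field exerts a force on a moving particle without any monodromy. It might therefore give examples with fewer degrees of freedom.

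\begin{Question}
Does the Hofer--Zehnder capacity satisfy \eqref{e:viterbo} on all fiberwise convex domains in $T^*\R^2$, including those that are not symmetric under $p\mapsto-p$?
\end{Question}

\appendix
\section{The period estimate}\label{a:periods}
We use the following version of Yorke's inequality \cite{Y69}.

\begin{Lemma}\label{l:yorke}
Let $\xi$ be a $T$-periodic solution of $\dot\xi=F(\xi)$ in an open subset of a Euclidean space, and suppose that $\|\dd F\|\leq L$ along $\xi$. If $LT<2\pi$, then $\xi$ is constant.
\end{Lemma}
\begin{proof}
The function $\dot\xi$ has mean zero and $|\ddot\xi|\leq L|\dot\xi|$. Wirtinger's inequality gives $\|\dot\xi\|_{L^2}\leq\frac{LT}{2\pi}\|\dot\xi\|_{L^2}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:periods}]
Consider an orbit of $H_s$ in $\Omega_s$ of period $T<c\,s^{-2}$, with $c$ small. We show that it is constant.

Along the orbit $|p|^2_{G_s}\leq2$. So $|\dot t_i|\leq\sqrt2$ where $t_i\geq1$. Where also $r_i\leq2$, the function $r_i$ is $\sqrt2$-Lipschitz in time. For small $c$, each block is therefore in one of the following three situations during the whole period.

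\medskip\noindent
\textbf{Not collapsed: $t_i<2$.} Here $h_s=h_0$.

\medskip\noindent
\textbf{Near a zero section: $t_i>1$ and $r_i<1$.} Consider the smooth function $\Phi=\mathrm{Re}(\bar zp_z)$ on this block. It generates the scaling $(z,p_z)\mapsto(e^\lambda z,e^{-\lambda}p_z)$, which preserves $\mu_1$, $\nu$ and $p_u$. By \eqref{e:cap} and (A2),
\[
\dot\Phi=|p_z|^2-r\partial_rW\geq|p_z|^2 .
\]
Integration over a period gives $p_z\equiv0$, and hence $\mu_1\equiv0$. The only term of this block that depends on $s$ is a multiple of $\mu_1^2$, and its differential vanishes along the orbit. So the orbit still solves Hamilton's equations after we replace $h_s$ by $h_0$ in this block. We make this replacement.

\medskip\noindent
\textbf{In the torus bundle: $t_i>1$ and $r_i>\frac12$.} We call such a block \emph{active}. Its base point $b_i$ moves with speed at most $\sqrt2$ in a compact part of $B$. It therefore stays in one of finitely many fixed compact coordinate discs, over which the bundle is trivial. By (A1), the Hamiltonian does not depend on the angles $\theta^{(i)}$ there. Thus the momenta $\mu^{(i)}\in\R^2$ are constant along the orbit.

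\medskip\noindent
We now drop the variables $(\theta^{(i)},\mu^{(i)})$ of the active blocks. The remaining variables $(x',p')$ form a $T$-periodic orbit of the reduced Hamiltonian
\[
\tfrac12|p'|^2+W(x')+\tfrac12\sum_{i\text{ active}}U_i(b_i,t_i),\qquad U_i:=q_{s\kappa(t_i)}(\mu^{(i)}) .
\]
We use the coordinates $(b_i,w_i,t_i)$ on the active blocks and the coordinates of $\R^9$ on the others. The first two terms do not depend on $s$, and $(x',p')$ stays in one of finitely many fixed compact sets. Along the orbit $U_i\leq2$, so by Lemma \ref{l:metrics}(b) the second derivatives of $U_i$ are at most $Cs^2$ there. Lemma \ref{l:yorke} applies with $L=Cs^2$ and shows that $(x',p')$ is constant if $c$ is small.

Hence $(x',p')$ is a critical point of the reduced Hamiltonian, and in particular $p'=0$. Since $W$ does not depend on $b_i$, the point $b_i$ is critical for $U_i(\cdot,t_i)$. Suppose that $\mu^{(i)}\neq0$ for some active block. By Lemma \ref{l:metrics}(a), we have $r_i\leq1$ and $\mu^{(i)}_1=0$. Then $\dot\theta^{(i)}_2=\mu_2^{(i)}/y_0$ is a non-zero constant. Its absolute value is at most $(2/y_0)^{1/2}<1$, because $U_i\leq2$. So $\theta_2^{(i)}\in\R/\Z$ cannot close up in time $T<1$. It follows that all $\mu^{(i)}$ vanish, and the orbit is constant.
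\end{proof}

\section{The action estimate}\label{a:actions}
\begin{proof}[Proof of Proposition \ref{p:actions}]
Write the kinetic energy as
\[
K_s:=\tfrac12|p|^2_{G_s}=K_0+\sum_{i=1}^4R_i,\qquad R_i:=\tfrac12\bigl(q_{s\kappa(t_i)}-q_0\bigr)(\mu^{(i)})\geq0 ,
\]
where $R_i=0$ for $t_i\leq2$. Let $\nabla W$ be the gradient with respect to $G_0$, and put $\Psi:=p(\nabla W)$. We claim that
\begin{equation}\label{e:bracket}
|\{\Psi,K_s\}|\leq Cs\,K_s\qquad\text{over }N .
\end{equation}
The function $\{\Psi,K_0\}$ is a fixed quadratic form in $p$, so it is bounded by $CK_0\leq CK_s$. For $R_i$ we may assume $t_i>1$, and there are two cases.
\begin{itemize}
\item Where $r_i>\frac12$, both $W$ and $G_0$ are invariant under the local torus action. So $\Psi$ Poisson commutes with $\mu^{(i)}$. By (A1), $\nabla W$ has no component in the direction of $b_i$.
\item Where $r_i<1$, the function $R_i$ depends only on $t_i$ and $\mu_1^{(i)}$. By (A2), $\Psi$ Poisson commutes with $\mu_1^{(i)}$.
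\end{itemize}
In both cases $|\{\Psi,R_i\}|=|\dd t_i(\nabla W)|\,|\partial_{t_i}R_i|$. This is at most $CsK_s$ by Lemma \ref{l:metrics}(b), which proves \eqref{e:bracket}.

Now take a $T$-periodic orbit on $\{H_s=1\}$. It is non-constant, since $1$ is a regular value. Along it we have $\dot\Psi\leq CsK_s-|\dd W|^2_{G_0}$, and therefore
\[
\int_0^T|\dd W|^2_{G_0}\leq Cs\int_0^TK_s .
\]
On this level $K_s=1-W$. By the definition of a well, $|\dd W|_{G_0}^2+1-W\geq c$ on $N$. Hence $cT\leq Cs\int_0^TK_s$. With Proposition \ref{p:periods} we conclude that
\[
\oint p\,\dd x=2\int_0^TK_s\geq c\,s^{-1}T\geq c\,s^{-3}.\qedhere
\]
\end{proof}

\section{Topology of the well}\label{a:ball}
We prove Proposition \ref{p:ball} by constructing the zero set of $W$ first. All sets and functions that enter the definition of $W$ are definable in the o-minimal structure $\R_{\mathrm{an},\exp}$, which is generated by the restricted analytic functions and the exponential. We use two facts from \cite{DM96}. Finitely many compact definable sets can be triangulated simultaneously, and a smooth definable function has only finitely many critical values. By the first fact, the unions of compact sets below are homotopy pushouts.

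\medskip\noindent
\textbf{Adapted sets.} We call a compact subset of $E^k\times\R^m$ \emph{adapted} if it is the zero set of a smooth definable function on $\R^{9k+m}$ that is non-negative and adapted. Sums and products of adapted functions are adapted. So finite unions and products of adapted sets are adapted. Composition with a non-negative, non-decreasing function also preserves adapted functions.

In $V\subset\R^8$ consider the sets
\[
X_0:=\{r\geq\tfrac14\}\times\{|w|\leq1\}\quad\subset\quad X:=M_1\times\{|w|\leq1\}.
\]
Let $D\subset X$ be the disc $\{r\leq\frac14,\ w=0\}$ over the center of $\Delta$. Then $D\cap X_0=\partial D$, and $X$ deformation retracts to $X_0\cup D$. In particular, $X$ has the homotopy type of a connected 3-complex.

\begin{Lemma}\label{l:basic}
The following sets are adapted:
\begin{enumerate}
\item[(a)] $X_0\times J$ and $X\times J$ in $E$, where $J\subset\R$ is a point or a compact interval,
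\item[(b)] every compact polyhedron in $E^k\times\R^m$ on which all $t_i$ are negative.
\end{enumerate}
\end{Lemma}
\begin{proof}
Put $\psi(a)=e^{-1/a}$ for $a>0$ and $\psi(a)=0$ otherwise. To \emph{truncate} a function means to compose it with a smooth, definable, non-decreasing function on $[0,\infty)$ that vanishes only at $0$ and equals $1$ above a small threshold.

(a) Let $d\geq0$ be a smooth definable function on the six zero sections with zero set $\Delta$, pulled back to the line bundles. On $M\times\R^4$ consider
\[
\psi(\tfrac1{16}-r^2)+\psi(|w|^2-1)\qquad\text{and}\qquad d\cdot\psi(\tfrac1{16}-r^2)+\psi(|w|^2-1).
\]
These functions satisfy (A1) and (A2), and their zero sets are $X_0$ and $X$. After truncation they equal $1$ outside a compact subset of $V$, so they extend by $1$ to $\R^8$. Now add a function of $t$ with zero set $J$.

(b) A simplex $\{\ell_1\leq0,\dots,\ell_j\leq0\}$, with affine functions $\ell_i$, is the zero set of $\sum\psi(\ell_i)$. After truncation this function is constant outside a small neighborhood of the simplex, so it is adapted.
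\end{proof}

\noindent
Let $I=[-1,4]$, and let $\Pi\subset\R^8$ be a closed cube that contains $X$ in its interior. The set
\[
\hat X:=(X\times I)\cup(\Pi\times\{-1\})\subset E
\]
is adapted and contractible. We call a set \emph{thin} if at each of its points some $t_i$ equals $4$. Our aim is a set that is adapted, thin and contractible.

\medskip\noindent
\textbf{Three blocks.} The next lemma provides an adapted contractible set $P\cup Y^+$. Its part $P$ is not thin, but it has the same homotopy type as a thin subset.

\begin{Lemma}\label{l:three}
There are adapted sets $Y\subset Y'\subset Y^+$ and $P$ in $E^3\times\R^{19}$ such that
\begin{enumerate}
\item[(a)] $Y^+$ is thin and $P\cap Y^+=Y'$,
\item[(b)] the inclusion $Y\subset P$ is a homotopy equivalence,
\item[(c)] $P\cup Y^+$ is contractible.
\end{enumerate}
\end{Lemma}
\begin{proof}
\textit{A thin join.} Put
\begin{align*}
Y&:=\{e\in\hat X^3\mid e_i\in X\times\{4\}\text{ for some }i\}\times\{0\},\\
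\bar Y&:=\{e\in\hat X^3\mid e_i\in X\times I\text{ for some }i\}\times\{0\}.
\end{align*}
Since $\hat X$ is contractible, both sets are models of the join $X*X*X$, and the inclusion $Y\subset\bar Y$ is a homotopy equivalence. Choose a compact polyhedron $A$ of dimension at most $9$ that is homotopy equivalent to $X\wedge X\wedge X$. Then
\[
Y\simeq L:=\Sigma^2A .
\]
Embed $A$ piecewise linearly into a cube $\Pi'\subset\R^{19}$, with $0\in A$.

\smallskip\noindent
\textit{A second copy of $L$.} In $\R^8\times\R^{19}$ define
\[
S:=(\partial D\times\Pi')\cup(D\times A)\ \subset\ R:=(X_0\times\Pi')\cup(X\times A)\ \subset\ R^+:=X\times\Pi' .
\]
As $D$ and $\Pi'$ are contractible, $S\simeq\partial D*A=L$. The set $R$ deformation retracts to $(X_0\times\Pi')\cup S$, and further to $((X_0\cup D)\times\{0\})\cup S$. The last two pieces meet in the contractible set $D\times\{0\}$. Hence $R\simeq X\vee S$.

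Let $v_0$ be a vertex of $\Pi$ and put $e_0=(v_0,-1)\in\hat X$. For $F\subset R^+$ and $J\subset I$ we write
\[
F_J:=\{((v,t),e_0,e_0,\xi)\mid(v,\xi)\in F,\ t\in J\}\subset E^3\times\R^{19}.
\]
Now define
\[
Y':=Y\cup R_{\{4\}},\qquad Y^+:=Y\cup R^+_{\{4\}},\qquad\bar Y':=\bar Y\cup R_I .
\]
These sets are adapted by Lemma \ref{l:basic}. The set $Y^+$ is thin, and $\bar Y'\cap Y^+=Y'$. The two pieces of $Y'$ meet in $(X\times\{0\})_{\{4\}}$, and so do the two pieces of $Y^+$. Those of $\bar Y'$ meet in $(X\times\{0\})_I$. It follows that
\begin{itemize}
\item $Y'\simeq Y\vee S\simeq L\vee L$, and $Y'\subset\bar Y'$ is a homotopy equivalence,
\item $Y^+$ deformation retracts to $Y$,
\item $S\to Y^+$ is null-homotopic, because it factors through $D\times\Pi'$.
\end{itemize}

\smallskip\noindent
\textit{Identifying the two copies.} The suspension $L$ has a pinch map $L\to L\vee L$. It defines a map $\phi:L\to\bar Y'$ that induces $a\mapsto(a,a)$ on reduced homology. We attach a cone along $\phi$ in the region where all $t_i$ are negative.

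Lowering the $t_i$, we may assume that $\phi$ takes values in $\{t_1=t_2=t_3=-1\}$. There is a flow on $\R^8$, supported in the interior of $\Pi$, that pushes both $X_0$ and $X$ into their interiors. It increases $r$ near $r=\frac14$, contracts $\Delta$, and contracts $w$. Apply this flow in each of the three blocks. Afterwards $\phi$ takes values in a compact polyhedron contained in $\bar Y'$, so we may assume that $\phi$ is piecewise linear.

The cone on $L$ has dimension at most $12$, and the half-space $\{t_1\leq-1,\ t_2=t_3=-1\}$ has dimension $44$. By general position, $\phi$ extends to a piecewise linear map of the cone into this half-space that sends the complement of $L$ injectively into $\{t_1<-1\}$. Let $P$ be the union of $\bar Y'$ and the image. It is adapted by Lemma \ref{l:basic}(b), it satisfies (a), and it is the mapping cone of $\phi$.

The inclusion $Y\subset P$ is a homology isomorphism between simply connected spaces. This proves (b). The set $P\cup Y^+$ is homotopy equivalent to the mapping cone of the composition $L\to\bar Y'\simeq Y'\to Y^+$. This composition is also a homology isomorphism between simply connected spaces, which proves (c).
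\end{proof}

\noindent
\textbf{The fourth block.} We use one more block to make $P$ thin.

\begin{Lemma}\label{l:four}
There is an adapted, thin and contractible set $Z\subset E^4\times\R^{19}$.
\end{Lemma}
\begin{proof}
Choose a point $e_1\in X\times\{-1\}$. In $E\times(E^3\times\R^{19})$ define
\begin{align*}
Z_1&:=\bigl((X\times\{4\})\times P\bigr)\cup\bigl((X\times I)\times Y'\bigr),\\
Z_2&:=Z_1\cup(\hat X\times Y),\\
Z&:=Z_2\cup(\{e_1\}\times Y^+).
\end{align*}
The set $Z$ is adapted. It is thin because $X\times\{4\}$ and $Y^+$ are thin.

The set $Z_1$ deformation retracts to $(X\times\{4\})\times P$. By Lemma \ref{l:three}(b), the inclusion of
\[
Z_1\cap(\hat X\times Y)=(X\times I)\times Y
\]
into $Z_1$ is a homotopy equivalence. Hence so is the inclusion $\hat X\times Y\subset Z_2$. Since $\hat X$ is contractible, the projection $Z_2\to P$ is a homotopy equivalence, again by (b).

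Finally, $Z_2$ meets $\{e_1\}\times Y^+$ in $\{e_1\}\times Y'$, and $P$ meets $Y^+$ in $Y'$. So the projection $Z\to P\cup Y^+$ is a homotopy equivalence on both pieces and on their intersection. Therefore $Z\simeq P\cup Y^+$, which is contractible.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:ball}]
Let $W_0$ be a definable adapted function with zero set $Z$. Let $U\subset E^4\times\R^{19}$ be a compact neighborhood of $Z$ contained in $\bigcup_i\{t_i>3\}$. Choose $\eta>0$ smaller than $\min_{\partial U}W_0$ and smaller than all positive critical values of $W_0$.

The sets $N^\delta:=U\cap\{W_0\leq\delta\}$, for $0<\delta\leq\eta$, are compact manifolds with boundary and form a neighborhood basis of $Z$. The gradient flow deforms $N^\eta$ into each of them. Since $Z$ is a compact triangulable set, it is a neighborhood retract. So $N^\delta$ can be deformed into $Z$ within $N^\eta$ when $\delta$ is small. As $Z$ is contractible, $N^\eta$ is contractible too.

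Let $\zeta$ be the coordinate on $\R^{l-19}$, and put
\[
W:=\eta^{-1}(W_0+|\zeta|^2),\qquad N:=(U\times\R^{l-19})\cap\{W\leq1\}.
\]
Then $(W,N)$ is a well, and $N$ is contractible and contained in $\bigcup_i\{t_i>3\}$. Since $l-19\geq1$, the boundary $\partial N$ is the double of the compact contractible manifold $N\cap\{\zeta_1=0\}$. The boundary of the latter is connected, so $\partial N$ is simply connected. A compact contractible manifold of dimension at least six with simply connected boundary is diffeomorphic to a ball, by Smale's $h$-cobordism theorem \cite[\S9, Prop.\ A]{Mi65}.
\end{proof}

\end{document}
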